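\documentclass{amsart}
\usepackage{amssymb, mathrsfs}

\title[PCF endomorphisms and Keller maps in characteristic $p$]{Families of post-critically finite endomorphisms and Keller maps in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Reg}{\mathscr{R}_d^N}
\newcommand{\Kel}{\mathscr{K}_d^N}
\newcommand{\Der}{\operatorname{Der}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\begin{abstract}
In characteristic $p$, wild ramification allows a map to move while its branch locus stays fixed. We show that for separable endomorphisms of $\PP^N$ of degree $d\geq p$, the largest such families have dimension $d^N/p$, up to a factor depending only on $N$. When $p\nmid d$ we deduce the same for families of post-critically finite regular polynomial endomorphisms of $\AA^N$. We also settle the positive-characteristic case of Ingram's question on relative rigidity for $N=2$, and for every $N$ when $p>N(d-1)$, and we determine the asymptotic dimension of the variety of Keller maps to within a factor of $N$.
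\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $N\geq 1$ and $d\geq 2$ are integers. A polynomial map $f:\AA^N\to\AA^N$ of degree $d$ is \emph{regular} if its homogeneous part $f^+$ of degree $d$ vanishes only at the origin, so that $f$ extends to an endomorphism of $\PP^N$ (see~\cite{BJ}). If $p\nmid d$ then $f$ is separable, and its Jacobian determinant $J_f$ defines a hypersurface. We call $f$ \emph{post-critically finite} (PCF) if the union of the forward images of this hypersurface is again a hypersurface.

Complex PCF polynomials in one variable are rigid. In several variables, Ingram has asked whether they are rigid relative to their behaviour at infinity: in characteristic $0$ or $p>d$, can a curve of PCF maps in moduli space have constant restriction to the hyperplane at infinity~\cite[Question~10]{IngramMin}? He showed that it cannot if $f^+=(x_1^d,\ldots,x_N^d)$~\cite[Theorem~1.1]{IngramMonic}, or if the maps consist of this power map followed by an affine transformation~\cite[Theorem~5]{IngramMin}.

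When $p<d$ such curves do exist~\cite{IngramMonic}, and the problem is to measure the failure of rigidity. For $N=1$ this was done in~\cite{IngramCharP}, where the largest PCF families in moduli space are shown to have dimension $\lfloor d/p\rfloor$. For $N\geq 2$ we know of no earlier upper bound. Let $\Reg$ be the variety of regular maps of degree $d$, which has dimension $N\binom{d+N}{N}$. A \emph{PCF family} is an irreducible subvariety of $\Reg$ whose generic point is PCF.

\begin{theorem}\label{thm:main}
There is a constant $C(N)$ such that, if $p\nmid d$, every PCF family in $\Reg$ has dimension at most
\[
C(N)\,\frac{d^N}{\min\{p,d\}}.
\]
If moreover $d>p$, there is a PCF family of dimension at least $d^N/(2^N N!\,p)$ on which $f^+$ is constant.
\end{theorem}

Passing to conjugacy classes changes these dimensions by at most $N^2+N$. Notice that the answer is not $(d/p)^N$, which is what a count of the $p$th powers among the monomials would suggest.

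In the range $p>d$ we have the following, which contains the positive-characteristic cases of the two rigidity theorems just quoted.

\begin{theorem}\label{thm:rigid}
Let $p>d$, and let $f$ be a regular PCF map of degree $d$ over an algebraically closed extension of $k$, with $f^+$ defined over $k$. Suppose that either
\begin{enumerate}
\item the critical values of $f^+$ form a union of hyperplanes, as they always do when $N\leq 2$; or
\item $p>N(d-1)$.
\end{enumerate}
Then $f$ is conjugate by a translation to a map defined over $k$.
\end{theorem}

If the restriction of $f$ to the hyperplane at infinity is conjugate to a map over $k$, then a linear conjugation makes $f^+$ defined over $k$. So Theorem~\ref{thm:rigid} answers Ingram's question in the negative for $N=2$ and all $p>d$, and for all $N\geq 3$ when $p>N(d-1)$.

The main ingredient in Theorem~\ref{thm:main} is a statement with no dynamics in it.

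\begin{theorem}\label{thm:branch}
Let $B\subseteq\PP^N_k$ be a hypersurface, and let $S$ be an irreducible subvariety of the space of endomorphisms of $\PP^N$ of degree $d$. If the generic point of $S$ is \'{e}tale over $\PP^N\setminus B$, then
\[
\dim S\leq C(N)\,\frac{d^N}{\min\{p,d\}}.
\]
For every $d\geq p$ this is sharp apart from the value of the constant $C(N)$.
\end{theorem}

Deformations of wild covers of curves with fixed branch locus have been studied by Harbater~\cite{Harbater}, Pries~\cite{Pries}, and Osserman~\cite{Osserman}, among others. In higher dimension there is the further difficulty that a ramified divisor may map inseparably to its image. Theorem~\ref{thm:branch} allows this, and its bound does not depend on the degree or the singularities of $B$.

The case in which $B$ is a hyperplane is already of interest. Let $\Kel$ be the variety of \emph{Keller maps}, the polynomial maps of $\AA^N$ of degree at most $d$ with $J_f=1$. In characteristic $p$ these need not be invertible. Plane automorphisms of degree $d$ depend on $d+6$ parameters in every characteristic~\cite{Furter, DrenskyYu}, and Keller maps of small degree over small fields were studied by Maubach and Willems~\cite{MW}, but the size of $\Kel$ does not seem to have been determined.

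\begin{theorem}\label{thm:keller}
For all $p$, $N$, and $d$ we have
\[
\left(\frac{1}{p}+\frac{1}{p^2}+\cdots+\frac{1}{p^N}\right)\binom{d+N}{N}\leq\dim\Kel\leq\frac{N}{p}\binom{d+3p+N}{N}+N^2+3N.
\]
\end{theorem}

In particular, as $d\to\infty$ the dimension of $\Kel$ is at most $1/p+o(1)$ times that of the space of all polynomial maps of degree at most $d$.

The proof of Theorem~\ref{thm:main} has two steps. We first degenerate a PCF family with constant $f^+$, without changing its dimension, to a family of maps having the same branch locus as $f^+$. For $N=1$ this is the degeneration to the critical nullcone in~\cite{IngramCharP} (see also Levy~\cite{Levy}), and we use the same Rees algebra. A hypersurface in $\AA^N$ is unbounded when $N\geq 2$, so in place of the size of a critical value we use the radius beyond which a hypersurface looks like a cone. This quantity was used for monic maps in~\cite{IngramMonic}.

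The second step is Theorem~\ref{thm:branch}. As in the usual deformation theory of maps~\cite{Horikawa}, a tangent vector to $S$ gives a rational vector field $V$ on the source. It is regular along tamely ramified divisors. Along a wild divisor it may have a pole, but we show that the polar part satisfies a first-order linear differential equation. For a suitable rational function $z$, it follows that essentially no relation $V_0+zV_1+\cdots+z^{p-1}V_{p-1}=0$ can hold between such vector fields. So $p$ independent copies of the tangent space fit into a space of dimension $O_N(d^N)$ when $p\leq d$.

Our results leave some cases open. Theorem~\ref{thm:main} does not cover $p\mid d$, where the degenerate maps are inseparable, and Theorem~\ref{thm:rigid} does not cover all maps with $N\geq 3$ and $d<p\leq N(d-1)$. We have also not found the best constants, and the simplest instance of that problem is the following.

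\begin{question}
For fixed $p$ and $N$, is the lower bound in Theorem~\ref{thm:keller} asymptotic to $\dim\Kel$ as $d\to\infty$?
\end{question}

Section~\ref{sec:cones} carries out the degeneration, and Section~\ref{sec:branch} studies families with fixed branch locus. The examples giving the lower bounds are in Section~\ref{sec:large}, and the four theorems are deduced in Section~\ref{sec:proofs}. For a map $f$ over an extension of $k$, we write $\tau(f)$ for the transcendence degree over $k$ of the field generated by its coefficients (by their ratios, for an endomorphism of $\PP^N$). The dimension of a family is then $\tau$ of its generic point.

\section{Absolute values and cones}\label{sec:cones}

In this section $p\nmid d$, and all maps have the same leading part $f^+$, which is defined over $k$. The finite map $f^+$ has degree $d^N$, which is prime to $p$, so $J_{f^+}\neq 0$.

We first write down an equation for the branch locus. The ring $k[x]=k[x_1,\ldots,x_N]$ is free over $k[f^+]$ on $d^N$ homogeneous polynomials. Comparing leading terms shows that, for $f$ with coefficients in any $k$-algebra $A$, the same polynomials form a basis of $A[x]$ as a module over $A[y]$, where $y_i$ acts as $f_i$. Let $\Delta_f\in A[y]$ be the determinant of multiplication by $J_f$. Its formation commutes with change of $A$, and over a field its zero set is the set of critical values of $f$.

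Give $x_i$ weight $1$, $y_i$ weight $d$, and the coefficient of a monomial of degree $j$ in $f$ weight $d-j$. Then $\Delta_f$ is homogeneous of weight $N(d-1)d^N$. Consequently its part of highest degree in $y$ is $\Delta_{f^+}\neq 0$. Also, if we put
\[
f_t(x)=t^d f(x/t),
\]
then $\Delta_{f_t}(y)$ is a nonzero scalar multiple of $\Delta_f(t^{-d}y)$ for $t\neq 0$.

Now let $\Omega\supseteq k$ be an algebraically closed field with a nontrivial absolute value that is trivial on $k$. For $r>0$ and $\varphi=\sum a_\alpha x^\alpha\in\Omega[x]$, the Gauss norm $\|\varphi\|_r=\max|a_\alpha|r^{|\alpha|}$ is multiplicative. If $\varphi\neq 0$ has degree $n$ and homogeneous parts $\varphi_j$, set
\[
\rho(\varphi)=\max_{j<n}\left(\frac{\|\varphi_j\|_1}{\|\varphi_n\|_1}\right)^{1/(n-j)},
\]
with $\rho(\varphi)=0$ if $\varphi$ is homogeneous. The function $\log\|\varphi\|_r$ is convex and piecewise linear in $\log r$, and $r=\rho(\varphi)$ is its last break. It follows that $\rho(\varphi\psi)=\max\{\rho(\varphi),\rho(\psi)\}$, and so by the Nullstellensatz
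\begin{equation}\label{eq:monotone}
\{\psi=0\}\subseteq\{\varphi=0\}\quad\text{implies}\quad\rho(\psi)\leq\rho(\varphi).
\end{equation}

\begin{lemma}\label{lem:escape}
Let $f$ be a PCF map over $\Omega$, and let $t\in\Omega$ satisfy $0<|t|<1$. If the coefficients of $f_t$ have absolute value at most $1$, then $\|\Delta_{f_t}-\Delta_{f^+}\|_1<1$.
\end{lemma}

\begin{proof}
Put $r_0=|t|^{-1}>1$. If $0<|s|\leq|t|$, then $f_s$ also has coefficients of absolute value at most $1$. Its reduction to the residue field has leading part $f^+$, and so is dominant. Hence $\|\psi\circ f_s\|_1=\|\psi\|_1$ for every polynomial $\psi$. Taking $\psi(y)=\varphi(s^{-d}y)$, we obtain
\[
\|\varphi\circ f\|_r=\|\varphi\|_{r^d}
\]
for $r=|s|^{-1}$, and by continuity for all $r\geq r_0$. In particular,
\begin{equation}\label{eq:pullback}
\rho(\varphi\circ f)\leq\max\{r_0,\rho(\varphi)^{1/d}\}.
\end{equation}

Let $\varphi$ define the union $P$ of the forward images of $\{J_f=0\}$. Since $f(P)\subseteq P$, we have $\rho(\varphi)\leq\rho(\varphi\circ f)$ by~\eqref{eq:monotone}. As $r_0>1$, the inequality~\eqref{eq:pullback} now forces $\rho(\varphi)\leq r_0$. The critical values lie in $P$, so $\rho(\Delta_f)\leq r_0$, and therefore
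\[
\rho(\Delta_{f_t})=|t|^d\rho(\Delta_f)\leq|t|^{d-1}<1.
\]
The leading part $\Delta_{f^+}$ of $\Delta_{f_t}$ has norm $1$, so every other homogeneous part has norm less than $1$.
\end{proof}

The next lemma extends the degeneration of~\cite{IngramCharP} to several variables.

\begin{lemma}\label{lem:degen}
Let $f$ be a PCF map over an extension of $k$. Then there is a map $g$ over an extension of $k$ such that
\[
g^+=f^+,\qquad \Delta_g=\Delta_{f^+},\qquad \tau(g)=\tau(f).
\]
Moreover, every homogeneous linear equation over $k$ satisfied by the coefficients of $f$ in degree $d-1$ is satisfied by those of $g$.
\end{lemma}

\begin{proof}
Let $L$ be generated over $k$ by the coefficients of $f$, let $t$ be an indeterminate, and let $R\subseteq L[t]$ be the $k$-algebra generated by $t$ and the coefficients of $f_t$. This is a finitely generated domain with fraction field $L(t)$, so $\dim R=\tau(f)+1$. The element $t$ is not a unit of $R$, and a prime $\mathfrak{q}$ minimal over $tR$ has height one. Thus $\dim R/\mathfrak{q}=\tau(f)$ by~\cite[Corollary~13.4]{Eisenbud}.

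Let $g$ be the reduction of $f_t$ modulo $\mathfrak{q}$. Its coefficients generate $R/\mathfrak{q}$, so $\tau(g)=\tau(f)$. Clearly $g^+=f^+$, and the last assertion holds because the coefficients of $f_t$ in degree $d-1$ are $t$ times those of $f$.

By the Krull--Akizuki theorem, some discrete valuation ring of $L(t)$ dominates $R_{\mathfrak{q}}$. Extend the corresponding absolute value to an algebraic closure $\Omega$ of $L(t)$. Elements of $R$ then have absolute value at most $1$, with strict inequality exactly on $\mathfrak{q}$. By Lemma~\ref{lem:escape}, the coefficients of $\Delta_{f_t}-\Delta_{f^+}$ lie in $\mathfrak{q}$, and so $\Delta_g=\Delta_{f^+}$.
\end{proof}

\section{Maps with fixed branch locus}\label{sec:branch}

In this section $d$ may be divisible by $p$. Let $f=[F_0:\cdots:F_N]$ be an endomorphism of $\PP^N$ of degree $d$ over an algebraically closed extension of $k$, \'{e}tale over the complement of a hypersurface defined over $k$. Scale $F=(F_0,\ldots,F_N)$ so that one coefficient is $1$. For each irreducible component $C$ of the ramification divisor, choose an irreducible defining form $c$, again with one coefficient equal to $1$. Let $L$ be generated over $k$ by the coefficients of $F$ and of all the forms $c$. The latter coefficients are algebraic over the former, and $k$ is perfect, so
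\[
\dim_L\Der_k(L)=\tau(f).
\]

Let $K$ be the function field of $\PP^N_L$, with homogeneous coordinates $X_0,\ldots,X_N$. A derivation $\delta\in\Der_k(L)$ acts on polynomials through their coefficients. It thereby acts on $K$, preserving the local ring of every prime divisor. Since $f$ is separable, the functions $F_i/F_0$ form a separating transcendence basis of $K/L$. So there is a unique rational vector field $V_\delta\in\Der_L(K)$ with $V_\delta(F_i/F_0)=\delta(F_i/F_0)$ for all $i$. The map $\delta\mapsto V_\delta$ is $L$-linear, and
\begin{equation}\label{eq:V}
V_\delta(y\circ f)=\delta(y\circ f)\qquad\text{for all }y\in k(\PP^N).
\end{equation}
Applying this to standard affine coordinates $y$ shows that $V_\delta$ is regular along every prime divisor at which $f$ is \'{e}tale.

Fix for now a component $C$ of the ramification divisor. Let $\OO\subseteq K$ be its local ring, and let $\pi$ be the uniformizer obtained by dehomogenizing $c$ in a standard affine chart meeting $C$. Call a $k$-derivation $D$ of $K$ \emph{logarithmic} if it preserves $\OO$ and $\pi\OO$. In that case $Du/u\in\OO$ for all $u\in K^\times$. Let $T=\Der_L(\OO)$ be the module of vector fields regular along $C$, and let $\Theta\subseteq T$ consist of the logarithmic ones.

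The hypersurface $f(C)$ is defined over $k$. Choose local parameters $y_1,\ldots,y_N\in k(\PP^N)$ at one of its smooth $k$-points, with $y_1$ a local equation for $f(C)$, and put $u_j=y_j\circ f$. Then $u_2,\ldots,u_N$ are units of $\OO$, and $u_1=\pi^e w$, where $w$ is a unit and $e$ is the ramification index. We say that $C$ is \emph{tame} if $p\nmid e$ and $C\to f(C)$ is separable.

Define $\partial_1,\ldots,\partial_N\in\Der_L(K)$ by $\partial_ju_j=u_j$ and $\partial_iu_j=0$ for $i\neq j$, so that
\[
\zeta=\sum_j\frac{\zeta u_j}{u_j}\,\partial_j
\]
for all $\zeta\in\Der_L(K)$. The lattice $\Lambda=\bigoplus\OO\partial_j$ therefore contains $\Theta$. Let $s\geq 0$ be minimal with $\pi^s\Lambda\subseteq\Theta$. If $s\geq 1$, then by minimality we may fix a vector field
\[
\xi\in\pi^s\Lambda\setminus\pi\Theta.
\]
Finally, for any $k$-derivation $D$ of $K$, put $\nabla_D\left(\sum a_j\partial_j\right)=\sum D(a_j)\partial_j$.

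\begin{lemma}\label{lem:lattice}
With this notation, the following hold.
\begin{enumerate}
\item If $p\nmid e$, then $T\cap\Lambda=\Theta$.
\item If $p\mid e$, then $C$ has multiplicity at least $p$ in the ramification divisor.
\item If $s\geq 1$ and $\xi(\OO)\subseteq\pi\OO$, then $\xi\pi/\pi$ is a unit and $p\mid e$.
\item If $C$ is tame, then $s=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any vector field $\zeta$ we have
\begin{equation}\label{eq:residue}
\frac{\zeta u_1}{u_1}=e\,\frac{\zeta\pi}{\pi}+\frac{\zeta w}{w}.
\end{equation}
If $\zeta\in T\cap\Lambda$ and $p\nmid e$, this gives $\zeta\pi\in\pi\OO$, proving~(1). If $p\mid e$, then $du_1=\pi^e\,dw$, so $du_1\wedge\cdots\wedge du_N$ vanishes to order at least $e$. This proves~(2).

In the situation of~(3) we have $\xi/\pi\in T\setminus\Theta$, so $\xi\pi/\pi$ is a unit. On the other hand $\xi u_1/u_1$ and $\xi w/w$ lie in $\pi\OO$, and so~\eqref{eq:residue} gives $p\mid e$.

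Lastly, suppose that $s\geq 1$ and $p\nmid e$. By~(3), $\xi$ induces a nonzero $L$-derivation of $\OO/\pi\OO$. This derivation kills the residues of $u_2,\ldots,u_N$, which form a separating transcendence basis for the function field of $f(C)$. Hence $C\to f(C)$ is inseparable, proving~(4).
\end{proof}

We now come to the differential equation satisfied by the polar part of $V_\delta$.

\begin{lemma}\label{lem:horizontal}
For each $\delta\in\Der_k(L)$ we can write $V_\delta=U+W$ with $U\in\Lambda$ and $W\in T$, where $W\pi=\delta\pi$, and where $W=0$ if $\delta c=0$. If $s\geq 1$, then moreover
\[
\nabla_\xi\Theta\subseteq\Theta\qquad\text{and}\qquad\nabla_\xi U\in\Theta.
\]
If $s=0$, then $V_\delta$ is regular along $C$.
\end{lemma}

\begin{proof}
The polynomial $\pi$ is absolutely irreducible, so one of its partial derivatives is nonzero, and is then a unit of $\OO$. We can therefore choose $W\in T$ with $W\pi=\delta\pi$, taking $W=0$ if $\delta c=0$. The derivation $D=\delta-W$ is logarithmic. Put $U=V_\delta-W$. By~\eqref{eq:V} we have $Uu_j=Du_j$, so
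\[
U=\sum_j\frac{Du_j}{u_j}\,\partial_j\in\Lambda.
\]
If $s=0$, then $\Lambda=\Theta$ and so $V_\delta\in T$.

Suppose that $s\geq 1$. For every logarithmic derivation $E$, the operator $\nabla_E$ preserves $\pi^s\Lambda$, and so
\begin{equation}\label{eq:small}
\nabla_E\xi\in\pi^s\Lambda\subseteq\Theta.
\end{equation}
We also have the identity
\begin{equation}\label{eq:closed}
\xi\left(\frac{Eu_j}{u_j}\right)=E\left(\frac{\xi u_j}{u_j}\right)+\frac{[\xi,E]u_j}{u_j}.
\end{equation}
Taking $E=\zeta\in\Theta$ gives $\nabla_\xi\zeta=\nabla_\zeta\xi+[\xi,\zeta]$, which lies in $\Theta$ by~\eqref{eq:small}.

Now take $E=D$. The commutator $[\xi,D]$ is logarithmic. It also kills $L$, because $\xi$ kills $L$ and $D$ preserves $L$. So $[\xi,D]\in\Theta$, and~\eqref{eq:closed} and~\eqref{eq:small} give
\[
\nabla_\xi U=\nabla_D\xi+[\xi,D]\in\Theta.\qedhere
\]
\end{proof}

We next consider all of the components together. Let $c_*$ be the product of the forms $c$ over those components whose ramification index is divisible by $p$, and let $m=\deg c_*$. The ramification divisor has degree $(N+1)(d-1)$, so Lemma~\ref{lem:lattice}(2) gives
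\begin{equation}\label{eq:m}
m\leq\frac{(N+1)(d-1)}{p}.
\end{equation}
Let $\DD\subseteq\Der_k(L)$ be the subspace of derivations that kill each of the forms $c$ dividing $c_*$.

\begin{lemma}\label{lem:inject}
The subspace $\DD$ has codimension less than $\binom{m+N}{N}$, and $\delta\mapsto V_\delta$ is injective on $\DD$.
\end{lemma}

\begin{proof}
If $c$ divides $\delta c$, then $\delta c$ is a scalar multiple of $c$, and hence is zero because $c$ has a coefficient equal to $1$. Since $c_*$ is squarefree, it follows from the product rule that $\DD$ is the kernel of the linear map $\delta\mapsto\delta c_*\bmod Lc_*$. This proves the first claim.

Suppose that $\delta\in\DD$ and $V_\delta=0$. Then $\delta$ kills each $F_i/F_0$. As the $F_i$ have no common factor, $\delta F$ is a scalar multiple of $F$, and so $\delta F=0$. If $C$ is a component with $p\nmid e$, then in Lemma~\ref{lem:horizontal} we have $W=-U\in T\cap\Lambda=\Theta$. Thus $\delta\pi\in\pi\OO$, and so $\delta c=0$. The remaining forms $c$ are killed by the definition of $\DD$. So $\delta$ kills a set of generators of $L$.
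\end{proof}

Fix a linear form $\ell$ that does not define a component of the ramification divisor.

\begin{lemma}\label{lem:multiplier}
There is a nonzero form $G$ of degree $m+1$ over $L$ such that $z=\ell c_*/G$ has the following property: at every component with $s\geq 1$, we have $z\in\OO$ and $\xi z/z\in\OO^\times$.
\end{lemma}

\begin{proof}
Fix such a component. Put $v=c_*/\ell^m$ and $\gamma=G/\ell^{m+1}$, so that $z=v/\gamma$, and let $\lambda=\xi v/v\in\OO$. The congruence
\begin{equation}\label{eq:bad}
\xi\gamma\equiv\lambda\gamma\pmod{\pi\OO}
\end{equation}
defines an $L$-linear subspace of the space of forms $G$. If $G$ is outside this subspace, then $\gamma$ is a unit, since $\xi$ preserves $\pi\OO$. In that case $z\in\OO$, and $\xi z/z=\lambda-\xi\gamma/\gamma$ is a unit. Since $L$ is infinite and there are finitely many components, it is enough to show that the subspace is proper.

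If $\lambda$ is a unit, then $G=\ell^{m+1}$ violates~\eqref{eq:bad}. Suppose that $\lambda\in\pi\OO$. If $\xi(\OO)\subseteq\pi\OO$, then by Lemma~\ref{lem:lattice}(3) the element $v$ would be a uniformizer and $\lambda\equiv\xi\pi/\pi$ would be a unit. So $\xi$ induces a nonzero derivation of $\OO/\pi\OO$. This field is generated over $L$ by the functions $X_i/\ell$, so some $G=X_i\ell^m$ violates~\eqref{eq:bad}.
\end{proof}

In characteristic $p$, the powers $1,z,\ldots,z^{p-1}$ of a nonconstant element of a differential field are linearly independent over the constants. The next lemma is a version of this classical fact for polar parts.

\begin{lemma}\label{lem:independent}
Let $0\leq n<p$, and let $\delta_0,\ldots,\delta_n\in\DD$ satisfy $\sum_{i=0}^n z^iV_{\delta_i}=0$. Then $V_{\delta_0}$ is regular on all of $\PP^N_L$.
\end{lemma}

\begin{proof}
It suffices to prove regularity along each prime divisor, and the only ones in doubt are the components $C$ with $s\geq 1$. Fix one, and write $V_{\delta_i}=U_i+W_i$ as in Lemma~\ref{lem:horizontal}, so that
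\[
\sum z^iU_i=-\sum z^iW_i.
\]
If $p\mid e$, then every $W_i$ is zero. If $p\nmid e$, then the left side lies in $\Lambda$ and the right side in $T$, so both lie in $\Theta$ by Lemma~\ref{lem:lattice}(1). In either case $\sum z^iU_i\in\Theta$.

Consider the operator $\theta=(z/\xi z)\nabla_\xi$. By Lemmas~\ref{lem:horizontal} and~\ref{lem:multiplier} it preserves $\Theta$, and
\[
\theta(z^iU_i)=iz^iU_i+z^i\theta(U_i)\equiv iz^iU_i\pmod{\Theta}.
\]
Applying $(\theta-1)\cdots(\theta-n)$ to $\sum z^iU_i$ gives $(-1)^n n!\,U_0\in\Theta$. Since $n<p$ we have $U_0\in\Theta$, and so $V_{\delta_0}\in T$.
\end{proof}

\begin{lemma}\label{lem:count}
For every integer $q$ with $1\leq q\leq p$, we have
\[
\tau(f)\leq\frac{N+1}{q}\binom{d+(q-1)(m+1)+N}{N}+\binom{m+N}{N}+N^2+2N-1.
\]
If $F_0=X_0^d$, the factor $N+1$ may be replaced by $N$.
\end{lemma}

\begin{proof}
Let $\DD_0\subseteq\DD$ consist of those $\delta$ for which $V_\delta$ is regular on $\PP^N_L$. The space of global vector fields has dimension $N^2+2N$, so $\dim\DD_0\leq N^2+2N$ by Lemma~\ref{lem:inject}. Choose a complement $\DD_1$ to $\DD_0$ in $\DD$, and consider the $L$-linear map
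\[
(\delta_0,\ldots,\delta_{q-1})\longmapsto\sum_{i=0}^{q-1}(\ell c_*)^iG^{q-1-i}\,\delta_iF
\]
from $\DD_1^{\oplus q}$ to the space of $(N+1)$-tuples of forms of degree $d+(q-1)(m+1)$.

We claim that this map is injective. An element of the kernel satisfies $\sum z^i\delta_iF_j=0$ for every $j$. By the quotient rule, $\sum z^iV_{\delta_i}$ then kills every $F_j/F_0$, and so is zero. Suppose that some $\delta_i$ is nonzero, and take the least such $i$. Dividing the relation by $z^i$ and applying Lemma~\ref{lem:independent}, we find $\delta_i\in\DD_0\cap\DD_1=0$, a contradiction.

Hence $q\dim\DD_1\leq(N+1)\binom{d+(q-1)(m+1)+N}{N}$. If $F_0=X_0^d$, the first entry of every tuple in the image is zero, and $N+1$ can be replaced by $N$. Adding the bounds for $\dim\DD_0$ and for the codimension of $\DD$ completes the proof.
\end{proof}

\section{Large families}\label{sec:large}

The lower bounds come from maps whose Jacobian matrices are triangular, although the maps themselves need not be. For $1\leq i\leq N$, let $P_i(n)$ be the space of polynomials in
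\[
k[x_1,\ldots,x_{i-1},x_i^p,\ldots,x_N^p]
\]
of total degree at most $n$ in $x_1,\ldots,x_N$. Rounding the last $N-i+1$ exponents of a monomial down to multiples of $p$ is at most $p^{N-i+1}$-to-one, so
\begin{equation}\label{eq:monomials}
\sum_{i=1}^N\dim P_i(n)\geq\left(\frac1p+\cdots+\frac{1}{p^N}\right)\binom{n+N}{N}\geq\frac{(n+1)^N}{N!\,p}.
\end{equation}
For $N=1$, the second family below is the one given in~\cite{IngramCharP}.

\begin{lemma}\label{lem:examples}
\begin{enumerate}
\item If $H_i\in P_i(d)$ for all $i$, then the map $f_i=x_i+H_i$ lies in $\Kel$.
\item Let $d=np+r$ with $n\geq 1$ and $0<r<p$. The maps
\[
f_i=x_i^r\left(x_i^{np}+H_i\right),\qquad H_i\in P_i(np-1),
\]
form a PCF family with $f^+=(x_1^d,\ldots,x_N^d)$, and their critical values lie in the coordinate hyperplanes.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\partial f_i/\partial x_j=0$ for $j>i$, so $J_f=\prod\partial f_i/\partial x_i$. In~(1) each factor is $1$. In~(2) the $i$th factor is $rf_i/x_i$, so $J_f$ divides $f_1\cdots f_N$ and the critical values lie in the coordinate hyperplanes. Each of these hyperplanes is mapped to itself, since $x_i$ divides $f_i$. The same computation applies when the $H_i$ have indeterminate coefficients, so the generic point of the family is PCF.
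\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with the two statements that involve no dynamics.

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Apply Lemma~\ref{lem:count} to the generic point of $S$, with $q=\min\{p,d\}$. By~\eqref{eq:m} we have
\[
(q-1)(m+1)\leq pm+d\leq(N+2)d\qquad\text{and}\qquad m\leq(N+1)d/q.
\]
Since $1\leq(d/q)^N\leq d^N/q$, every term in the lemma is $O_N(d^N/q)$.

For sharpness, let $d\geq p$. If $p\nmid d$, we use the family in Lemma~\ref{lem:examples}(2), with $B$ the union of the coordinate hyperplanes of $\PP^N$. Here $np>d/2$, so by~\eqref{eq:monomials} the dimension is at least $d^N/(2^NN!\,p)$. If $p\mid d$, we use the regular maps $f_i=x_i^d+x_i+H_i$ with $H_i\in P_i(d-1)$. These are \'{e}tale over $\AA^N$ by Lemma~\ref{lem:examples}(1), and form a family of dimension at least $d^N/(N!\,p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:keller}]
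The lower bound follows from Lemma~\ref{lem:examples}(1) and~\eqref{eq:monomials}. For the upper bound, let $f$ be the generic point of a component of $\Kel$, and let $d'$ be the multiple of $p$ with $d<d'\leq d+p$. The map
\[
g=f+\left(x_1^{d'},\ldots,x_N^{d'}\right)
\]
is regular of degree $d'$, with $J_g=J_f=1$ and $\tau(g)=\tau(f)$. Its extension to $\PP^N$ is ramified only along the hyperplane at infinity, with index $d'$, so $m=1$. Lemma~\ref{lem:count} with $q=p$ now gives
\[
\tau(f)\leq\frac{N}{p}\binom{d'+2(p-1)+N}{N}+N^2+3N,
\]
and $d'+2(p-1)\leq d+3p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be the generic point of a PCF family. Replace $k$ by the algebraic closure of the field obtained by adjoining the coefficients of $f^+$. This lowers $\tau(f)$ by at most $N\binom{d+N-1}{N-1}=O_N(d^{N-1})$, which is absorbed by the claimed bound.

Now let $g$ be the map given by Lemma~\ref{lem:degen}. Its extension to $\PP^N$ is \'{e}tale over the complement of $\{\Delta_{f^+}=0\}$ and the hyperplane at infinity, both of which are defined over $k$. Theorem~\ref{thm:branch} gives
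\[
\tau(f)=\tau(g)=O_N\left(d^N/\min\{p,d\}\right).
\]
The lower bound is supplied by Lemma~\ref{lem:examples}(2), whose dimension was estimated in the proof of Theorem~\ref{thm:branch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Write $M$ for the Jacobian matrix of $f^+$, whose determinant is nonzero since $p\nmid d$. In the space of $N$-tuples of forms of degree $d-1$ over $k$, choose a complement $Z$ to the subspace $\{Ma:a\in k^N\}$. Conjugating $f$ to $f(x+a)-a$ adds $Ma$ to its part of degree $d-1$, so we may assume that this part satisfies the linear equations defining $Z$. It then suffices to show that $\tau(f)=0$.

Let $g$ be the map given by Lemma~\ref{lem:degen}. We claim that every component $C$ of its ramification divisor is tame. The projection formula gives
\[
\deg\big(C\to g(C)\big)\cdot\deg g(C)=d^{N-1}\deg C,
\]
so $C\to g(C)$ is separable whenever $\deg C<p$. If $g(C)$ is a hyperplane, then $e\deg C\leq d<p$, and so $C$ is tame. This deals with the hyperplane at infinity. In case~(1) it deals with every component, because $\Delta_g=\Delta_{f^+}$. In case~(2), the remaining components are factors of $J_g$, which has degree $N(d-1)<p$. So $\deg C<p$, and $p\nmid e$ by Lemma~\ref{lem:lattice}(2). This proves the claim.

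Now apply Section~\ref{sec:branch} to $g$. By the claim we have $\DD=\Der_k(L)$, and by Lemmas~\ref{lem:lattice}(4) and~\ref{lem:horizontal} every $V_\delta$ is regular. On $\AA^N$ it is thus a polynomial vector field, and $V_\delta(g)=\delta g$ has degree at most $d-1$ because $g^+$ is defined over $k$.

Suppose that $V_\delta\neq 0$, and let $V^+$ be its leading homogeneous part, of degree $j$. Then $MV^+$ is nonzero, and is the part of $\delta g$ of degree $d-1+j$. Hence $j=0$, and $V^+\in L^N$. But the part of $\delta g$ of degree $d-1$ lies in $Z\otimes_kL$, since that of $g$ does. This contradicts the choice of $Z$.

So $V_\delta=0$ for every $\delta$, and Lemma~\ref{lem:inject} gives $\Der_k(L)=0$. Therefore $\tau(f)=\tau(g)=0$, and $f$ is defined over $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} E.~Bedford and M.~Jonsson, \emph{Dynamics of regular polynomial endomorphisms of $\mathbb{C}^k$}, Amer. J. Math. \textbf{122} (2000), 153--212.

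\bibitem{DrenskyYu} V.~Drensky and J.-T.~Yu, \emph{Dimension of automorphisms with fixed degree for polynomial algebras}, arXiv:0806.4152.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics \textbf{150}, Springer, 1995.

\bibitem{Furter} J.-P.~Furter, \emph{On the variety of automorphisms of the affine plane}, J. Algebra \textbf{195} (1997), 604--623.

\bibitem{Harbater} D.~Harbater, \emph{Moduli of $p$-covers of curves}, Comm. Algebra \textbf{8} (1980), 1095--1122.

\bibitem{Horikawa} E.~Horikawa, \emph{On deformations of holomorphic maps I}, J. Math. Soc. Japan \textbf{25} (1973), 372--396.

\bibitem{IngramMonic} P.~Ingram, \emph{Rigidity and height bounds for certain post-critically finite endomorphisms of $\PP^N$}, arXiv:1310.4114.

\bibitem{IngramMin} P.~Ingram, \emph{Minimally critical regular endomorphisms of $\AA^N$}, arXiv:2006.15365.

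\bibitem{IngramCharP} P.~Ingram, \emph{Post-critically finite polynomials in characteristic $p$}, arXiv:2610.15648.

\bibitem{Levy} A.~Levy, \emph{An algebraic proof of Thurston rigidity for maps with a superattracting cycle}, preprint, 2012.

\bibitem{MW} S.~Maubach and R.~Willems, \emph{Polynomial endomorphisms over finite fields: experimental results}, arXiv:1103.3363.

\bibitem{Osserman} B.~Osserman, \emph{Deformations of covers, Brill--Noether theory, and wild ramification}, arXiv:math/0412004.

\bibitem{Pries} R.~Pries, \emph{Equiramified deformations of covers in positive characteristic}, arXiv:math/0403056.

\end{thebibliography}

\end{document}
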